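\documentclass[acmsmall, screen, nonacm, natbib=false]{acmart}

\AtEndPreamble{%
  \theoremstyle{acmplain}
  \newtheorem{axiom}{Axiom}
  \theoremstyle{acmdefinition}
  \newtheorem{convention}[theorem]{Convention}}

\newcommand{\I}{\mathbb{I}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\Spc}{\mathcal{S}}
\newcommand{\Prop}{\mathsf{Prop}}
\newcommand{\isCov}{\mathsf{isCov}}
\newcommand{\ev}{\mathsf{ev}}
\newcommand{\id}{\mathsf{id}}
\newcommand{\refl}{\mathsf{refl}}
\newcommand{\coe}{\mathsf{coe}}
\newcommand{\fib}{\mathsf{fib}}
\newcommand{\Glue}{\mathsf{Glue}}
\newcommand{\mtf}{\mathsf{mor2fun}}

\title{The directed univalent category of spaces by Kan extension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\setcopyright{none}

\begin{document}

\begin{abstract}
  Gratzer, Weinberger, and Buchholtz construct a universe $\Spc$ of groupoids in triangulated type
  theory, a modal variant of simplicial homotopy type theory. Their main theorem says that $\Spc$ is
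  a directed univalent category: it is simplicial, Segal, and Rezk, and its arrows are functions.

  We give a shorter proof of this theorem from fewer axioms. A single right Kan extension formula
  shows that $\Spc$ is both Segal and simplicial, and the observation that makes this formula
  covariant also handles the glue type used for directed univalence. The opposite modality, the
  simplicial monad, the simplicial stability axiom, the triangulation of prisms, and the glue type
  over the triangle all drop out of the argument.
\end{abstract}
\maketitle

\section{Introduction}
\label{sec:intro}

In homotopy type theory~\cite{hott}, types behave like $\infty$-groupoids, and univalence identifies
the paths in a universe with equivalences. The simplicial type theory of Riehl and Shulman~\cite{rs}
adds a directed interval $\I$, so that each type $X$ also has arrows $\I \to X$. The types whose
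arrows compose uniquely (\emph{Segal} types) and whose isomorphisms are paths (\emph{Rezk} types)
play the role of $\infty$-categories. From now on we omit the prefix $\infty$.

\subsection{A category of groupoids}

Category theory in this language needs a category of groupoids, that is, a universe whose arrows are
functions. Gratzer, Weinberger, and Buchholtz~\cite{gwb} build one, adapting work of Licata, Orton,
Pitts, and Spitters~\cite{lops} and of Weaver and Licata~\cite{wl}. Their construction needs a right
adjoint to $(-)^\I$, so they work in \emph{triangulated type theory}, where $\I$ is a distributive
lattice that need not be linearly ordered. A category is then also required to be
\emph{simplicial}, meaning that it cannot detect the failure of linearity. They define a subuniverse
$\Spc$ that classifies covariant families, and prove the following.

\begin{theorem}[{\cite[Section 6]{gwb}}]
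  \label{thm:main}
  The type $\Spc$ is simplicial, Segal, and Rezk. It is also directed univalent: transport defines
  an equivalence over $\Spc \times \Spc$
  \[
    \mtf : (\I \to \Spc) \longrightarrow \textstyle\sum_{A,B : \Spc} (A \to B).
  \]
\end{theorem}

Their proof has three separate parts. For directed univalence, a glue type turns a function into a
family over $\I$. Placing this family in $\Spc$ takes several closure properties, the hardest of
which concerns function types of mixed variance and uses an opposite modality. For the Segal
condition, the argument is repeated, in outline, with a second glue type over the triangle
$\Delta^2$. For simpliciality, they first show that the elements of $\Spc$ are simplicial, and then
that the simplicial reflection of the universal family is still covariant. This last step
triangulates the prisms $\Delta^n \times \I$ and invokes an axiom called simplicial stability.

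\subsection{Extending families along subsets of a cube}

Our starting point is that the last two parts pose the same problem. Each asks that a family
$A : Y \to \Spc$ extend uniquely along an inclusion $Y \subseteq Z$ of subsets of a cube. For the
Segal condition this is the horn $\Lambda^2_1 \subseteq \Delta^2$. For simpliciality it is the
subset of $\I^n$ on which two given functions $\I^n \to \I$ are comparable. Category theory suggests
a candidate, the pointwise right Kan extension:
\[
  R_Y(A)(x) := \textstyle\prod_{y : Y} \bigl((x \le y) \to A(y)\bigr).
\]

We show that this formula works as it stands, before $\Spc$ is known to be a category. It is
covariant because the condition $x \le y$ is downward closed in $x$. That it extends $A$ can be
checked at the vertices $v$ of the cube, where the claim is that a section of $A$ over
$\{y \in Y \mid v \le y\}$ is freely determined by its value at $v$. In every case but one, this
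holds because the set contracts to $v$ along straight lines. The exception is the whole horn, which
is two intervals placed end to end.

\subsection{Contributions}

We prove Theorem~\ref{thm:main} in the same type theory and for the same universe as~\cite{gwb}.
\begin{itemize}
\item One extension lemma (Lemma~\ref{lem:extension}) gives both the Segal condition and
  simpliciality. It replaces the second glue type and the entire analysis of the simplicial
  reflection. That the elements of $\Spc$ are simplicial becomes a corollary.
\item One elementary closure lemma (Lemma~\ref{lem:closure}) shows that both the Kan extension and
  the glue type are covariant. It replaces the modal closure properties.
\item The only modality we use is $\flat$. Two axioms on which the original proof relies, simplicial
  stability and the axiom on the opposite of $\I$, are not needed.
\end{itemize}
The definition of $\Spc$, the glue type over $\I$, and the method of checking equivalences at
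vertices come from~\cite{wl,gwb}. We prove everything we need about them from the axioms, and assume
no lemma of those papers. Sections~\ref{sec:primer} and~\ref{sec:cov} set up the theory and the
universe, and Section~\ref{sec:main} proves the theorem.

\section{A primer on triangulated type theory}
\label{sec:primer}

We use the basic theory of equivalences from~\cite[Chapter 4]{hott} freely. We write ``$P$ or $Q$''
for the truncated disjunction of propositions, and keep $\vee$ for the lattice operation. This
disjunction is the pushout of $P \leftarrow P \times Q \to Q$~\cite{join}. Hence a section of a
family over a union of two subtypes is a pair of sections together with an identification of their
restrictions to the intersection.

Fix a universe $\U$, and let $\Prop$ be its type of propositions. A \emph{subset} is given by a
predicate valued in $\Prop$. All the types we consider lie in the next universe, and we apply the
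axioms at that level.

\subsection{Crisp terms and the axioms}

Triangulated type theory is built on multimodal type theory~\cite{mtt}. We need only its modality
$\flat$ of global elements. A term is \emph{crisp} if all its free variables are annotated with
$\flat$; in particular, closed terms are crisp. For a crisp type $A$ there is a type $\flat A$, with
an element $a^\flat$ for each crisp $a : A$. Its elimination rule lets us assume that any element
has this form. This gives a counit $\flat A \to A$ and an action of $\flat$ on crisp functions.

\begin{convention}
  When a statement concerns crisp data, its hypotheses on those data are understood to be crisp too.
  In all our applications, these hypotheses are proved from crisp variables alone.
\end{convention}

Besides univalence, we use the following six axioms of~\cite[Section 3.1]{gwb}. The last is the
instance of their duality axiom for the free algebra on one generator.

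\begin{axiom}[Interval]
  \label{ax:int}
  The type $\I$ is a set and a bounded distributive lattice $(0,1,\wedge,\vee)$.
\end{axiom}

\begin{axiom}[Crisp induction]
  \label{ax:crisp}
  For crisp $a,b : A$, the canonical map $(a^\flat = b^\flat) \to \flat(a = b)$ is an equivalence.
\end{axiom}

\begin{axiom}[Global points]
  \label{ax:points}
  We have $0 \ne 1$, and each crisp element of $\I$ equals $0$ or $1$.
\end{axiom}

\begin{axiom}[Cubes separate]
  \label{ax:cubes}
  A crisp map $A \to B$ is an equivalence provided that $\flat(\I^n \to A) \to \flat(\I^n \to B)$ is
  one for every crisp $n : \mathbb{N}$.
\end{axiom}

\begin{axiom}[Tininess]
  \label{ax:tiny}
  For each crisp type $A$ there are a crisp type $A_\I$ and a crisp map
  $\epsilon : (A_\I)^\I \to A$ with the following property. For every crisp $X$, sending $g$ to
  $g^\dagger := \lambda\gamma.\,\epsilon(g \circ \gamma)$ induces an equivalence
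  $\flat(X \to A_\I) \simeq \flat(X^\I \to A)$.
\end{axiom}

\begin{axiom}[Duality]
  \label{ax:duality}
  Evaluation of lattice polynomials $\I[x] \to (\I \to \I)$ is an equivalence.
\end{axiom}

Two standard properties of $\flat$ follow from its elimination rule and Axiom~\ref{ax:crisp};
compare~\cite[Section 6]{shulman}. First, $\flat$ preserves crisp equivalences and crisp
propositions. Second, it preserves dependent sums: for crisp $A$ and $B$, the type
$\flat\sum_{a : A} B(a)$ is the sum over $a^\flat : \flat A$ of the types $\flat B(a)$.

\subsection{Shapes and categories}

We order $\I^n$ coordinatewise. For $t : \I$ and $y : \I^n$, we write $t \wedge y$ for the meet of
each coordinate of $y$ with $t$. For $Y \subseteq \I^n$ and $v : \I^n$, put
$Y_{\ge v} := \{y \in Y \mid v \le y\}$. The triangle and its inner horn are
\[
  \Delta^2 := \{(i,j) : \I^2 \mid j \le i\},
  \qquad
  \Lambda^2_1 := \{(i,j) : \I^2 \mid j = 0 \text{ or } i = 1\}.
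\]
The type of arrows from $x$ to $y$ in $X$ is
$\hom_X(x,y) := \sum_{\gamma : \I \to X} (\gamma(0) = x) \times (\gamma(1) = y)$, and $\id_x$ is the
constant arrow. When $X$ is a set, an arrow is determined by its underlying function.

\begin{definition}
  Let $X$ be a type.
  \begin{itemize}
  \item $X$ is \emph{Segal} if restriction $X^{\Delta^2} \to X^{\Lambda^2_1}$ is an equivalence. A
    triangle $H$ then exhibits $\lambda t.\,H(t,t)$ as the composite of $H(-,0)$ and $H(1,-)$. We
    write $x \cong y$ for the type of arrows equipped with a left inverse and a right inverse.
  \item A Segal type $X$ is \emph{Rezk} if the canonical maps $(x = y) \to (x \cong y)$ are
    equivalences.
  \item $X$ is \emph{simplicial} if the constant-function map
    $X \to ((i \le j \text{ or } j \le i) \to X)$ is an equivalence for all $i,j : \I$.
  \item $X$ is \emph{$\I$-null} if the constant-function map $X \to X^\I$ is an equivalence.
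  \end{itemize}
  A \emph{category} is a simplicial Rezk type, and a \emph{groupoid} is a simplicial $\I$-null type.
\end{definition}

\subsection{Two consequences of the axioms}

Duality enters only through Phoa's principle, which is derived from it in~\cite{gwb}; see
also~\cite{ps}.

\begin{lemma}[Phoa's principle]
  \label{lem:phoa}
  Every $g : \I \to \I$ satisfies $g(t) = g(0) \vee (t \wedge g(1))$. In particular $g$ is monotone,
  and an inequality $g(t) \le h(t)$ holds for all $t$ once it holds for $t = 0$ and $t = 1$.
\end{lemma}
\begin{proof}
  The polynomials $a \vee (x \wedge b)$ with $a \le b$ include $x$ and the constants, and by
  distributivity they are closed under $\wedge$ and $\vee$. So every polynomial has this form, and
  by Axiom~\ref{ax:duality} so does $g$. Evaluating at the endpoints gives $a = g(0)$ and
  $b = g(1)$.
\end{proof}

Axiom~\ref{ax:cubes} enters only through its fiberwise form.

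\begin{lemma}
  \label{lem:cubes}
  Let $\alpha : \prod_{x : X} (A(x) \to B(x))$ be a crisp map of crisp families over a crisp type.
  Suppose that for all crisp $n$ and crisp $c : \I^n \to X$, the induced map
  $\prod_{t} A(c(t)) \to \prod_{t} B(c(t))$ is an equivalence. Then every $\alpha_x$ is an
  equivalence.
\end{lemma}
\begin{proof}
  Since $\flat$ preserves dependent sums, $\flat(\I^n \to \sum_x A(x))$ is the sum over
  $c^\flat : \flat(\I^n \to X)$ of the types $\flat\prod_t A(c(t))$, and likewise for $B$. On each
  summand $\alpha$ induces an equivalence, by hypothesis. By Axiom~\ref{ax:cubes} the total map
  $\sum_x A(x) \to \sum_x B(x)$ is an equivalence, and hence so is each $\alpha_x$.
\end{proof}

\section{Covariant families and their universe}
\label{sec:cov}

\subsection{Transport and roots}

\begin{definition}
  A family $A : X \to \U$ is \emph{covariant}, written $\isCov(A)$, if for every $\gamma : \I \to X$
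  the evaluation map $\ev_0 : \prod_{t : \I} A(\gamma(t)) \to A(\gamma(0))$ is an equivalence.
\end{definition}

The fiber of $\ev_0$ over $a$ is the type of dependent arrows over $\gamma$ that start at $a$, so
this is the notion of~\cite{rs,gwb}. We place no condition on $X$.

For covariant $A$, an arrow $\gamma : \hom_X(x,y)$ has a \emph{transport} map
$\gamma_! := \ev_1 \circ \ev_0^{-1} : A(x) \to A(y)$. Here we have taken the endpoint
identifications of $\gamma$ to be $\refl$, by path induction. For any section $s : \prod_x A(x)$ and
any $a : A(x)$,
\begin{equation}
  \label{eq:transport}
  \gamma_!(s(x)) = s(y)
  \qquad\text{and}\qquad
  (\id_x)_!(a) = a,
\end{equation}
because $s \circ \gamma$ is a section along $\gamma$ and $\lambda t.\,a$ is a section along $\id_x$.
For a covariant $F : \I \to \U$, we write $\coe_F : F(0) \to F(1)$ for transport along
$\lambda t.\,t$.

\begin{definition}
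  A type $Y$ is \emph{rooted} at $v : Y$ if $\ev_v : \prod_{y : Y} A(y) \to A(v)$ is an equivalence
  for every covariant $A : Y \to \U$.
\end{definition}

The next lemma is a form of the dependent Yoneda lemma of Riehl and Shulman~\cite[Section 9]{rs}.

\begin{lemma}
  \label{lem:star}
  Let $v \in Y \subseteq \I^n$. Suppose that for every $y \in Y_{\ge v}$, the segment
  $\sigma_y(t) := v \vee (t \wedge y)$ lies in $Y$ for all $t$. Then $Y_{\ge v}$ is rooted at $v$.
\end{lemma}
\begin{proof}
  Each $\sigma_y$ is an arrow from $v$ to $y$ in the set $Y_{\ge v}$, and $\sigma_v = \id_v$. By the
  two equations~\eqref{eq:transport}, the map $a \mapsto \lambda y.\,(\sigma_y)_!(a)$ is a two-sided
  inverse of $\ev_v$.
\end{proof}

\begin{example}
  \label{ex:roots}
  The hypothesis holds at every point $v$ of $\I^n$. It also holds at every point of $\Delta^2$,
  because $\wedge$ and $\vee$ are monotone. In particular, $\I^n$ and $\Delta^2$ are rooted at the
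  origin. Likewise, a downward closed subset of $\I$ that contains $0$ is rooted at $0$.
\end{example}

\subsection{Closure properties of covariance}

\begin{lemma}
  \label{lem:closure}
  \leavevmode
  \begin{enumerate}
  \item Covariant families are closed under reindexing, fiberwise pullbacks, and products indexed by
    a fixed type in $\U$.
  \item If $A : X \to \U$ is covariant, $u : X \to \I^n$, and $y : \I^n$, then the family
    $x \mapsto ((u(x) \le y) \to A(x))$ is covariant.
  \end{enumerate}
\end{lemma}
\begin{proof}
  (1) Reindexing is immediate from the definition. Taking sections along $\gamma$ commutes with
  pullbacks and products, so $\ev_0$ for the new family is a pullback or a product of equivalences.

  (2) Fix $\gamma : \I \to X$, and let $D := \{t : \I \mid u(\gamma(t)) \le y\}$. By
  Lemma~\ref{lem:phoa}, $D$ is downward closed. The map $\ev_0$ for the new family is the composite
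  \[
    \textstyle\prod_{t : D} A(\gamma(t))
    \longrightarrow
    \bigl((0 \in D) \to \prod_{t : D} A(\gamma(t))\bigr)
    \longrightarrow
    \bigl((0 \in D) \to A(\gamma(0))\bigr).
  \]
  The first map is an equivalence because any element of $D$ already proves the proposition
  $0 \in D$. The second is an equivalence because $D$ is rooted at $0$ whenever $0 \in D$
  (Example~\ref{ex:roots}).
\end{proof}

\subsection{The universe of amazingly covariant types}

Apply Axiom~\ref{ax:tiny} to $\Prop$. Taking $X = \U$ gives a crisp map $\chi : \U \to \Prop_\I$
such that $\chi^\dagger(F) = \isCov(F)$ for $F : \I \to \U$. Taking $X = 1$ gives a crisp point
$\omega : \Prop_\I$ such that $\epsilon(\lambda t.\,\omega)$ is true.

\begin{definition}
  A type $A : \U$ is \emph{amazingly covariant} if $\chi(A) = \omega$. We put
  $\Spc := \sum_{A : \U} (\chi(A) = \omega)$.
\end{definition}

Thus $\Spc$ is the pullback of $1 \simeq 1_\I \to \Prop_\I$ along the transpose of $\isCov$, which
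is the universe of~\cite[Sections 5.2 and 6]{gwb}. We leave the projection $\Spc \to \U$ implicit.
The following properties, also found there, are all that we use about this definition.

\begin{lemma}
  \label{lem:universe}
  \leavevmode
  \begin{enumerate}
  \item $\Spc$ is a subtype of $\U$. Hence $(A =_\Spc B) \simeq (A \simeq B)$.
  \item A crisp family $A : X \to \U$ over a crisp type factors through $\Spc$ exactly when it is
    covariant.
  \item Every family $X \to \Spc$, crisp or not, is covariant.
  \end{enumerate}
\end{lemma}
\begin{proof}
  By Axioms~\ref{ax:crisp} and~\ref{ax:tiny}, for crisp $g,h : X \to \Prop_\I$ we have
  \begin{equation}
    \label{eq:transpose}
    \flat(g = h) \simeq \flat(g^\dagger = h^\dagger).
  \end{equation}
  The right side is a proposition, as $\Prop$ is a set. Throughout, let $h$ be constant at $\omega$.

  (1) Take $X := (\omega = \omega)$ and $g := h$. The left side of~\eqref{eq:transpose} is then
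  $\flat(X \to X)$. Since it is a proposition, the identity of $X$ equals the constant map at
  $\refl$, so $X$ is contractible. Thus $\chi(A) = \omega$ is contractible whenever it is inhabited,
  and so it is a proposition.

  (2) Take $g := \chi \circ A$. The left side of~\eqref{eq:transpose} says that $A$ factors through
  $\Spc$. The right side says that $A \circ \gamma$ is covariant for every $\gamma : \I \to X$,
  which is to say that $A$ is covariant.

  (3) By (2), the projection $\Spc \to \U$ is covariant. Now reindex.
\end{proof}

\section{The universe is a directed univalent category}
\label{sec:main}

\subsection{Comparing and extending families}

The proof rests on two lemmas. The first is the familiar principle that equivalences of covariant
families are detected on objects. It appears for families over simplices in~\cite[Section 6.1]{gwb}.
We use the same idea over an arbitrary crisp base, which lets us absorb all parameters into the base.

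\begin{lemma}[Comparison]
  \label{lem:comparison}
  Let $X$, $A,B : X \to \Spc$, and $\alpha : \prod_{x : X} (A(x) \to B(x))$ be crisp. If $\alpha_x$
  is an equivalence for every crisp $x : X$, then it is an equivalence for every $x : X$.
\end{lemma}
\begin{proof}
  Let $c : \I^n \to X$ be crisp. As $\I^n$ is rooted at $0$, evaluation at $0$ identifies the map
  $\prod_t A(c(t)) \to \prod_t B(c(t))$ with $\alpha_{c(0)}$. This is an equivalence because $c(0)$
  is crisp. Apply Lemma~\ref{lem:cubes}.
\end{proof}

\begin{lemma}[Extension]
  \label{lem:extension}
  Let $Y \subseteq Z \subseteq \I^n$ be crisp. Suppose that every crisp $v : Z$ lies in $Y$, and
  that both $Y_{\ge v}$ and $Z_{\ge v}$ are rooted at each such $v$. Then restriction
  $\Spc^Z \to \Spc^Y$ is an equivalence.
\end{lemma}
\begin{proof}
  Let $W$ be either $Y$ or $Z$. For $A : \Spc^W$ and $z : Z$, consider the type of sections of $A$
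  over $W_{\ge z}$:
  \[
    R_W(A)(z) := \textstyle\prod_{w : W} \bigl((z \le w) \to A(w)\bigr).
  \]
  Regard it as a crisp family over the type $\Spc^W \times Z$ of pairs $(A,z)$. For fixed $w$, the
  family $(A,z) \mapsto A(w)$ is covariant by Lemma~\ref{lem:universe}(3). So $R_W$ is covariant by
  Lemma~\ref{lem:closure}, and by Lemma~\ref{lem:universe}(2) it defines a map
  $R_W : \Spc^W \to \Spc^Z$.

  Evaluation at $w$ and restriction of sections give crisp maps of $\Spc$-valued families
  \begin{align*}
    e_W &: R_W(A)(w) \to A(w) && \text{over } (A,w) : \Spc^W \times W,\\
    r &: R_Z(B)(z) \to R_Y(B|_Y)(z) && \text{over } (B,z) : \Spc^Z \times Z.
  \end{align*}
  At a crisp point $(A,v)$, the map $e_W$ is an equivalence because $W_{\ge v}$ is rooted at $v$. At
  a crisp point $(B,v)$ we have $v \in Y$ and $e_Y \circ r = e_Z$, so $r$ is an equivalence there as
  well. By Lemma~\ref{lem:comparison}, the maps $e_Y$, $e_Z$, and $r$ are equivalences everywhere.
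  Univalence, in the form of Lemma~\ref{lem:universe}(1), now gives
  \[
    R_Y(A)|_Y = A
    \qquad\text{and}\qquad
    R_Y(B|_Y) = R_Z(B) = B
  \]
  for all $A : \Spc^Y$ and $B : \Spc^Z$. So $R_Y$ is inverse to restriction.
\end{proof}

\subsection{\texorpdfstring{$\Spc$}{S} is Segal and simplicial}

\begin{proposition}
  \label{prop:segal}
  The type $\Spc$ is Segal.
\end{proposition}
\begin{proof}
  We apply Lemma~\ref{lem:extension} to $\Lambda^2_1 \subseteq \Delta^2$. By Axiom~\ref{ax:points},
  a crisp $v : \Delta^2$ is one of $(0,0)$, $(1,0)$, and $(1,1)$, so it lies in the horn. The set
  $(\Delta^2)_{\ge v}$ is rooted at $v$ by Example~\ref{ex:roots}. If the first coordinate of $v$ is
  $1$, this set equals $(\Lambda^2_1)_{\ge v}$.

  It remains to show that $\Lambda^2_1$ is rooted at $(0,0)$. The horn is the union of two edges
  that meet in $(1,0)$. So the type of sections of a covariant family $A$ over it is
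  \[
    \textstyle\sum_{s : \prod_i A(i,0)} \ \sum_{s' : \prod_j A(1,j)} \bigl(s'(0) = s(1)\bigr).
  \]
  Covariance along the second edge makes the inner sum contractible. Covariance along the first
  makes $s \mapsto s(0)$ an equivalence.
\end{proof}

\begin{proposition}
  \label{prop:simplicial}
  The type $\Spc$ is simplicial.
\end{proposition}
\begin{proof}
  The maps $\Spc \to ((i \le j \text{ or } j \le i) \to \Spc)$ form a crisp map of families over
  $(i,j) : \I^2$. By Lemma~\ref{lem:cubes}, it is enough to show, for crisp $p,q : \I^n \to \I$,
  that restriction $\Spc^{\I^n} \to \Spc^Y$ is an equivalence, where
  \[
    Y := \{y : \I^n \mid p(y) \le q(y) \text{ or } q(y) \le p(y)\}.
  \]
  We apply Lemma~\ref{lem:extension} to $Y \subseteq \I^n$. Let $v : \I^n$ be crisp. By
  Axiom~\ref{ax:points}, each of $p(v)$ and $q(v)$ is $0$ or $1$, so $v \in Y$. The set
  $(\I^n)_{\ge v}$ is rooted at $v$ by Example~\ref{ex:roots}.

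  For $Y_{\ge v}$ we use Lemma~\ref{lem:star}. Given $y \in Y_{\ge v}$, we must show that the
  segment $\sigma_y$ from $v$ to $y$ lies in $Y$. This is a proposition, so by symmetry we may
  assume $p(y) \le q(y)$. Lemma~\ref{lem:phoa} settles both possibilities for $p(v)$.
  \begin{itemize}
  \item If $p(v) = 0$, then $p(\sigma_y(t)) \le q(\sigma_y(t))$ holds at $t = 0$ and $t = 1$, hence
    for all $t$.
  \item If $p(v) = 1$, then $p(\sigma_y(t)) = 1 \ge q(\sigma_y(t))$ for all $t$, by monotonicity.
    \qedhere
  \end{itemize}
\end{proof}

\subsection{\texorpdfstring{$\Spc$}{S} is directed univalent and Rezk}

Define $\mtf(F) := (F(0), F(1), \coe_F)$ for $F : \I \to \Spc$. By construction this is a map over
$\Spc \times \Spc$. We invert it with the glue type, following~\cite{wl,gwb}. What changes is the
first step of the proof, which puts the glue type in $\Spc$.

\begin{proposition}[Directed univalence]
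  \label{prop:dua}
  The map $\mtf$ is an equivalence.
\end{proposition}
\begin{proof}
  For $A,B : \Spc$, $f : A \to B$, and $i : \I$, let
  \[
    \Glue_f(i) := \textstyle\sum_{b : B} \bigl((i = 0) \to \fib_f(b)\bigr),
    \qquad\text{where } \fib_f(b) := \sum_{a : A} (f(a) = b).
  \]
  This type is the pullback of $B \to B^{(i \le 0)} \leftarrow A^{(i \le 0)}$. By
  Lemmas~\ref{lem:universe}(3) and~\ref{lem:closure}, it is covariant as a family over the crisp
  type of all tuples $(A,B,f,i)$. So it takes values in $\Spc$, by Lemma~\ref{lem:universe}(2).

  \emph{From functions to functions.} Each $a : A$ gives a section
  $s_a(i) := (f(a), \lambda e.\,(a,\refl))$ of $\Glue_f$. Since $0 = 0$ is contractible, the map
  $\iota_f(a) := s_a(0)$ is the standard equivalence $A \simeq \sum_b \fib_f(b) \simeq \Glue_f(0)$.
  Since $1 \ne 0$, the first projection $\pi_f : \Glue_f(1) \to B$ is an equivalence.
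  By~\eqref{eq:transport}, transport sends $s_a(0)$ to $s_a(1)$, so
  $\pi_f \circ \coe_{\Glue_f} \circ \iota_f = f$. By univalence, $\mtf(\Glue_f) = (A,B,f)$.

  \emph{From families to families.} For $F : \I \to \Spc$, let $\tau_i : F(i) \to F(1)$ be transport
  along $\lambda t.\,i \vee t$. Then $\tau_0 = \coe_F$ and $\tau_1 = \id$. Define
  \[
    \alpha_{F,i} : F(i) \to \Glue_{\tau_0}(i),
    \qquad
    \alpha_{F,i}(z) := \bigl(\tau_i(z), \lambda e.\,e_*(z,\refl)\bigr),
  \]
  where $e_* : \fib_{\tau_i}(\tau_i(z)) \to \fib_{\tau_0}(\tau_i(z))$ is substitution along the
  identification $e : i = 0$. We have $\alpha_{F,0} = \iota_{\tau_0}$, because every $e : 0 = 0$
  equals $\refl$, and $\pi_{\tau_0} \circ \alpha_{F,1} = \tau_1$. So $\alpha_{F,0}$ and
  $\alpha_{F,1}$ are equivalences. By Axiom~\ref{ax:points}, this covers every crisp point of
  $\Spc^\I \times \I$. Lemma~\ref{lem:comparison} over that base shows that every $\alpha_{F,i}$ is
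  an equivalence. By univalence, $F = \Glue_{\coe_F}$.
\end{proof}

Passing to fibers over $\Spc \times \Spc$, we find that $\gamma \mapsto \gamma_!$ is an equivalence
$\hom_\Spc(A,B) \simeq (A \to B)$. Here transport is taken in the family $\Spc \to \U$.

\begin{proposition}
  \label{prop:rezk}
  The equivalence $\gamma \mapsto \gamma_!$ preserves identities and composition, and $\Spc$ is
  Rezk.
\end{proposition}
\begin{proof}
  Identities are preserved by~\eqref{eq:transport}. For composition, let $H : \Delta^2 \to \Spc$
  have edges $\gamma := H(-,0)$, $\delta := H(1,-)$, and $\kappa := \lambda t.\,H(t,t)$. As
  $\Delta^2$ is rooted at the origin, each $a : H(0,0)$ is the value there of a section $s$ of $H$.
  Then~\eqref{eq:transport} gives $\delta_!(\gamma_!(a)) = s(1,1) = \kappa_!(a)$.

  Consequently, left and right inverses of an arrow $\gamma$ correspond to left and right inverses
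  of the function $\gamma_!$. So $(A \cong B) \simeq (A \simeq B)$. By path induction, the composite
  $(A = B) \to (A \cong B) \to (A \simeq B)$ is the canonical map, which is an equivalence by
  Lemma~\ref{lem:universe}(1). Hence $(A = B) \to (A \cong B)$ is an equivalence.
\end{proof}

Propositions~\ref{prop:segal}--\ref{prop:rezk} together prove Theorem~\ref{thm:main}. We finish by
identifying the objects of $\Spc$.

\begin{corollary}
  Every $A : \Spc$ is a groupoid, and every crisp $\I$-null type in $\U$ lies in $\Spc$.
\end{corollary}
\begin{proof}
  A type $A$ is covariant as a family over $1$ exactly when $\ev_0 : A^\I \to A$ is an equivalence,
  that is, when $A$ is $\I$-null. By Lemma~\ref{lem:universe}, the elements of $\Spc$ are therefore
  $\I$-null, and crisp $\I$-null types lie in $\Spc$. In particular $1 : \Spc$, and
  Proposition~\ref{prop:dua} gives $A \simeq \hom_\Spc(1,A)$ for each $A : \Spc$. This is a fiber of
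  $\Spc^\I \to \Spc \times \Spc$. It is simplicial by Proposition~\ref{prop:simplicial}, since
  exponentiation by a proposition commutes with products and fibers.
\end{proof}

\section{Conclusions and related work}
\label{sec:conclusions}

We have derived the main theorem of~\cite{gwb} from two explicit families, the Kan extension and the
glue type. Both are covariant by Lemma~\ref{lem:closure}, and both are verified at vertices by
Lemma~\ref{lem:comparison}. We have not revisited the other results of that paper, such as the model
of the type theory, the further closure properties of $\Spc$, or the applications.

\subsection{Related work}

\paragraph{Constructions inside type theory}
The closest work is~\cite{gwb}, whose proof we described in Section~\ref{sec:intro}. Universes built
from a tiny interval go back to Licata, Orton, Pitts, and Spitters~\cite{lops}, and the formulation
by amazingly covariant types follows Riley~\cite{riley}. Weaver and Licata~\cite{wl} introduced the
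directed glue type, adapting the one of cubical type theory~\cite{cchm}, and proved directed
univalence in bicubical sets.

Gratzer, Weinberger, and Buchholtz have since constructed a category of categories~\cite{gwbcat},
which is a harder result than the one treated here. That paper again obtains the Segal condition from
an iterated glue type over $\Delta^2$, and it retains the simplicial stability axiom. We are not
aware of an earlier proof that $\Spc$ is simplicial without this axiom, or of one that derives
simpliciality and the Segal condition from a common lemma.

\paragraph{Constructions in models}
Kazhdan and Varshavsky~\cite[Theorem 2.2.11]{kv} show that the base of the universal left fibration
of simplicial spaces is a complete Segal space. Cisinski~\cite[Theorem 5.2.10]{cisinski} proves the
analogue for quasicategories by extending left fibrations along inner horns, before describing the
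arrows of the base. Our Proposition~\ref{prop:segal} follows that order of argument, with an explicit
formula in place of model structures.

Cavallo, Riehl, and Sattler~\cite{crs} work with simplicial objects in any $\infty$-topos, a
semantic generality that we do not claim. They use weighted limits and Quillen functors to classify
left fibrations over every $\Delta^n$, and deduce the Segal and Rezk conditions from that
classification. Simpliciality does not arise in any of these settings. Sattler and W\"arn~\cite{sw}
construct universal cocartesian fibrations model-independently, but take straightening for left
fibrations as an input.

\paragraph{Kan extensions}
The pointwise formula for a right Kan extension is classical~\cite[Chapter X]{maclane}. Taking the
sections of a left fibration over coslices is also the basis of a straightening functor of Heuts and
Moerdijk~\cite{hm}, which reappears in~\cite{crs}. Our contribution is to observe that, for subsets
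of a cube, this formula is an ordinary dependent product whose covariance follows from Phoa's
principle, and that it solves the two extension problems in Theorem~\ref{thm:main}.

\subsection{Future work}

The proof has not been mechanized. Since it uses $\flat$ alone, it is a natural candidate for a proof
assistant with crisp variables. One may also ask whether Lemma~\ref{lem:extension} has an analogue
for the category of categories, where arbitrary sections would have to be replaced by cocartesian
ones.

\end{document}
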